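# A Size-Independent Bound on the Phase Gradient in the One-Dimensional Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the one-dimensional complex Ginzburg-Landau equation (CGLE) indicate that the average phase gradient $\nu$ is conserved only below a limit which does not depend on the system size $L$. The existence of such a limit is proved here for all values of the control parameters. A solution which keeps a larger gradient must die out at a rate at least proportional to $\nu^2$. More generally, the total variation of the phase on the global attractor is at most proportional to $L$, whether or not defects are present, and the same bound per unit length holds on the infinite line. Both the order $L$ and the rate $\nu^2$ are optimal. The proof rests on a weighted estimate which absorbs the cubic term uniformly on all scales.

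## I. Introduction

The CGLE is the standard model of an extended medium near the onset of oscillations. In one dimension it reads

$$A_t=bA_{xx}+A-g|A|^2A,\qquad b=1+ic_1,\quad g=1-ic_3, \tag{1}$$

with $A=\rho e^{i\psi}$. Two kinds of chaos occur beyond the Benjamin-Feir line $c_1c_3=1$ [1]. In phase turbulence $\rho$ stays positive, while in defect turbulence it has zeros, called defects.

On a ring of length $L$ we consider

$$\nu=\frac1L\int_0^L\psi_x\,dx,\qquad \mu=\frac1L\int_0^L|\psi_x|\,dx\ \ge|\nu| ,$$

where $\psi_x=\mathrm{Im}(A_x/A)$ away from the zeros of $A$. The winding number $\nu L/2\pi$ can change only at a defect.

Torcini, Frauenkron and Grassberger [2], and independently Montagne *et al.* [3], found numerically that $\nu$ is conserved only up to a value $\nu_M$. In [2] this value showed no dependence on $L$ for $1024\le L\le4096$ at $c_1=3.5$, and it was proposed as an order parameter. Brusch *et al.* [4,5] later related defect formation and $\nu_M$ to numerically computed bifurcations of modulated amplitude waves.

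Much less is known rigorously. Van Baalen [6] justified the phase description for $c_1^2<1/2$ and $(c_1c_3-1)^{1/2}\lesssim L^{-32/37}$. The closest work is that of Kukavica [7], who bounded the winding number on a ring of given length. Related bounds on vanishing orders and numbers of zeros are given in [8,9]. To our knowledge none of these bounds is linear in $L$, so it was not known whether $\nu_M$ stays finite as $L\to\infty$.

The difficulty comes from *holes*, by which we mean long intervals where $\rho$ is exponentially small. Bounds on $A$ and its derivatives do not limit the winding stored in a hole. Counting zeros in a strip of analyticity of fixed width costs the average of $\ln(1/\rho)$. This can be of order $L$ even for a function as smooth as $\cos^n(2\pi x/L)$ with $n\sim L$.

Our main result is the following. We write $\rho_{\max}(t)=\sup_x|A(x,t)|$. A solution is called *entire* if it is defined and bounded for all real $x$ and $t$; the entire solutions make up the global attractor.

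**Theorem 1.** *For every real $c_1$ there is a constant $C_0$ such that, for all real $c_3$, all $L>0$ and every $L$-periodic solution of (1) on $t\ge0$,*

$$\mu(t)\le C_0\left[\,|g|+\frac Lt+\Big(\frac1t\ln_+\frac1{\rho_{\max}(t)}\Big)^{1/2}\right] \tag{2}$$

*whenever $t\ge4$ and $\rho_{\max}(t)>0$. Moreover, with $\nu_*=4C_0\sqrt{1+c_3^2}$:*

*(i) $\mu(t)\le\nu_*$ at every time $t\ge\max(4,L)$ at which $\rho_{\max}(t)\ge e^{-t}$.*

*(ii) If there are no defects for $t\ge t_0$ and $|\nu|>\nu_*$, then $\rho_{\max}(t)\le\exp(-\nu^2t/4C_0^2)$ for all $t\ge\max(4,L,t_0)$.*

*(iii) Every entire solution, periodic or not, satisfies*

$$\limsup_{R\to\infty}\frac1{2R}\int_{-R}^R|\psi_x(x,t)|\,dx\le\nu_*$$

*whenever $A(\cdot,t)\not\equiv0$. In particular, winding numbers on the attractor of a ring are at most $\nu_*L/2\pi$ in modulus.*

Thus $\nu_M\le\nu_*$ for every $L$, however the states are prepared, provided they do not die out.

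The weighted estimate is derived in the next section. In Section III it is used to bound the depth of a hole in terms of its width. In Section IV we show that the radius of analyticity inside a hole is proportional to its width. The two facts are combined in Section V to prove Theorem 1, and its sharpness is discussed in Section VI.

## II. A Weighted Estimate

Solutions are understood to be classical solutions on the line, bounded on bounded time intervals. They exist globally for bounded data [10]. The letter $C$ denotes constants depending only on $c_1$, and we put $\delta=1/(16|b|^2)$.

In Sections II–IV we assume

$$|A|\le M\ \text{ on }\mathbb R\times[-T,T],\qquad \kappa\ge(1+|g|M^2)^{1/2}. \tag{H}$$

For $k\ge\kappa$, the function $U(x,t)=M^{-1}A(x_0+x/k,\,t/k^2)$ satisfies

$$U_t=bU_{xx}+aU-\gamma|U|^2U,\qquad |U|\le1,\qquad a>0,\quad a+|\gamma|\le\varepsilon:=(\kappa/k)^2 . \tag{3}$$

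The heat kernel is $G(z,s)=(4\pi bs)^{-1/2}e^{-z^2/4bs}$. For $z=x+iy$ we have $\mathrm{Re}(z^2/b)\ge x^2/(2|b|^2)-2y^2$, and hence

$$|G(x+iy,s)|\le s^{-1/2}\exp\Big(-\frac{2\delta x^2}{s}+\frac{y^2}{2s}\Big). \tag{4}$$

By parabolic smoothing, all derivatives of $U$ are bounded after one time unit. In particular $|U_x|\le C$.

For $0<\sigma\le1$ let $m_\sigma(y,t)=\int e^{-\sigma|x-y|}|U|^2dx$. An integration by parts gives $\partial_tm_\sigma\le(|b|^2\sigma^2/2+2\varepsilon)m_\sigma$. Therefore

$$\partial_tm_\sigma\le|b|^2\sigma^2m_\sigma\quad\text{if }\varepsilon\le\sigma^2/4,\qquad\qquad |U(y,t)|^3\le Cm_\sigma(y,t), \tag{5}$$

where the second inequality follows from $|U|\le1$ and $|U_x|\le C$.

Equation (5) carries smallness forward in time. To carry it backward we use a Carleman estimate. Gaussian weights of the type below go back to Poon [11] and to Escauriaza, Fernández and Vessella [12]. The commutator method for complex diffusion is that of [13]. A Carleman estimate containing the cubic term was obtained on bounded domains in [14].

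What we need is a condition on the weight which does not become more restrictive on long time intervals. Treating the cubic term as a bounded potential does not give this.

**Lemma 1.** *Let $\tau=t_0-t$, $q(t)=\beta\tau^{\delta-1}$ with $\beta>0$, and $\varphi=q-2\delta x^2/\tau$. Let $V$ be smooth with bounded derivatives and $|V|\le1$. Suppose that $V$ vanishes outside a compact time interval in $t<t_0$ on which*

$$\delta q'\ge4(\varepsilon+1/\tau). \tag{6}$$

*Put $h=V_t-bV_{xx}-aV+\gamma|V|^2V$. Then, in $L^2(dx\,dt)$,*

$$\|e^\varphi V/\tau\|\le\|e^\varphi h\| .$$

*Proof.* Put $f=e^\varphi V$, $H=\partial_x^2+\varphi_x^2$ and $D=2\varphi_x\partial_x+\varphi_{xx}$. Then

$$(Q-S)f=e^\varphi h-\gamma|V|^2f, \tag{7}$$

where $Q=\partial_t+D-ic_1H$ is antisymmetric and $S=H-ic_1D+\varphi_t+a$ is symmetric. With $Y^2=\|Qf\|^2+\|Sf\|^2$ we have

$$\|(Q-S)f\|^2=Y^2+\langle[Q,S]f,f\rangle .$$

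*The commutator.* The weight satisfies

$$\varphi_t=q'-2|b|^2\varphi_x^2,\qquad \varphi_{xt}=\varphi_x/\tau,\qquad |b|^2\varphi_{xx}=-\frac1{4\tau}. \tag{8}$$

Thus $S=\partial_x^2-(1+2c_1^2)\varphi_x^2-ic_1D+q'+a$. In the expansion

$$[Q,S]=S_t+|b|^2[D,H]+[D,\varphi_t]-ic_1[H,\varphi_t]$$

the individual terms are given by

$$\tau S_t=-2(1+2c_1^2)\varphi_x^2-ic_1D+\tau q'',\qquad \tau|b|^2[D,H]=\partial_x^2-\varphi_x^2,$$

$$\tau[D,\varphi_t]=2\varphi_x^2,\qquad \tau[H,\varphi_t]=D .$$

Using $\tau q''=(2-\delta)q'$ we obtain

$$\tau[Q,S]-(2-2\delta)S=-(1-2\delta)\partial_x^2+(1-2\delta-4\delta c_1^2)\varphi_x^2-2i\delta c_1D+\delta q'-(2-2\delta)a .$$

At each fixed time,

$$\Big|c_1\int\bar fDf\,dx\Big|=\Big|2c_1\,\mathrm{Im}\int\varphi_x\bar ff_x\,dx\Big|\le\int\big(|f_x|^2+c_1^2\varphi_x^2|f|^2\big)dx .$$

Since $4\delta<1$ and $2\delta+6\delta c_1^2<1$, the first three terms on the right of the operator identity form a nonnegative operator. By (6), the sum of the last two is at least $4/\tau$. Hence

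$$\langle[Q,S]f,f\rangle\ge-2\|Sf\|\,\|f/\tau\|+4\|f/\tau\|^2,$$

which gives

$$\|(Q-S)f\|^2\ge\tfrac12Y^2+2\|f/\tau\|^2 . \tag{9}$$

*The cubic term.* The second derivatives cancel in the combination

$$Z=Q+ic_1S=\partial_t+|b|^2D+ic_1(\varphi_t+a),$$

and $\|Zf\|\le|b|Y$. We pair $Zf$ with $|V|^2f=e^{-2\varphi}|f|^2f$ and integrate by parts:

$$\begin{aligned}\mathrm{Re}\langle Zf,|V|^2f\rangle&=\iint e^{-2\varphi}\Big(\tfrac14\partial_t+\tfrac12|b|^2\varphi_x\partial_x+|b|^2\varphi_{xx}\Big)|f|^4\\&=\frac12\iint\big(\varphi_t+2|b|^2\varphi_x^2+|b|^2\varphi_{xx}\big)|V|^2|f|^2 .\end{aligned}$$

By (8) the last bracket equals $q'-1/(4\tau)$, and by (6) this is at least $4|b||\gamma|$. Since $|V|\le1$,

$$2|b||\gamma|\,\big\||V|^2f\big\|^2\le|b|\,Y\,\big\||V|^2f\big\| ,$$

so that $\|\gamma|V|^2f\|\le Y/2$. Equation (7) now gives $\|(Q-S)f\|^2\le2\|e^\varphi h\|^2+Y^2/2$. Comparison with (9) completes the proof. ∎

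## III. Depth of the Holes

We now show that a solution which is very small on a short interval is also small on a longer one. Read in reverse, this says that a hole cannot be too deep for its width. The constants do not depend on the length $d$.

**Lemma 2.** *For each $\eta\in(0,1]$ there are $\theta(\eta)\in(0,\delta/8]$ and $K(\eta)\ge1$, depending only on $\eta$ and $c_1$, with the following property. Assume (H), $k\ge K\kappa$ and $1/\kappa\le d\le\kappa T$. If $|A(x,0)|\le Me^{-kd}$ for $|x-x_0|\le\eta d$, then*

$$|A(x,t)|\le Me^{-\theta kd}\qquad\text{for }|x-x_0|\le d,\quad -d/k\le t\le0 .$$

*Proof.* We pass to (3) and put $N=kd$. Then $N\ge K$, $\varepsilon\le K^{-2}$, and $|U|\le1$ for $|t|\le KN$. The hypothesis reads $|U(x,0)|\le e^{-N}$ for $|x|\le\eta N$. Define

$$J=(16/\eta)^{2/\delta},\qquad \sigma=\frac1{\eta J},\qquad t_1=4\delta\eta N,\qquad \tau_*=Jt_1 .$$

In this proof $C$ may also depend on $\eta$, and $K\ge7J$ is taken large in terms of $\eta$ and $c_1$.

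*Step 1: forward in time.* For $|y|\le\eta N/2$ we have $m_1(y,0)\le4e^{-\eta N/2}$. Since $|b|^2t_1=\eta N/4$, Eq. (5) gives

$$\int_{|x|\le\eta N/2}|U|^2dx\le CNe^{-\eta N/4}\qquad(0\le t\le t_1). \tag{10}$$

*Step 2: backward in time.* We apply Lemma 1 with

$$\tau=2t_1-t,\qquad q=\frac{\eta N}{16}\Big(\frac{t_1}\tau\Big)^{1-\delta}=16\sigma N\Big(\frac{\tau_*}\tau\Big)^{1-\delta},\qquad V=\chi(t)U .$$

The smooth cutoff $\chi$ has $0\le\chi\le1$ and $|\chi'|\le1$. It equals 1 for $2t_1\le\tau\le5\tau_*$ and vanishes outside $t_1\le\tau\le6\tau_*$. On the latter interval $q'=(1-\delta)q/\tau$ has a positive lower bound independent of $N$, so (6) holds for large $K$.

The error $h=\chi'U+\gamma(\chi^3-\chi)|U|^2U$ satisfies $|h|\le2|U|$ and is supported in two layers.

- In the layer $t_1\le\tau\le2t_1$ we have $2\varphi\le\eta N/8-x^2/(2\eta N)$. We use (10) for $|x|\le\eta N/2$, and $|U|\le1$ for the remaining $x$, where this exponent is negative. The contribution to $\|e^\varphi h\|^2$ is at most $CN^2$.
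- In the layer $5\tau_*\le\tau\le6\tau_*$ we have $q\le4\sigma N$, because $5^{1-\delta}>4$. The contribution is at most $CN^2e^{8\sigma N}$.

On the rectangle $|x|\le2N$, $\tau_*/2\le\tau\le\tau_*$, we have $\chi=1$ and

$$\varphi\ge16\sigma N-16\delta N^2/\tau_*=12\sigma N .$$

Lemma 1 therefore bounds the integral of $|U|^2$ over this rectangle by $CN^4e^{-16\sigma N}$. Its times lie in $[-\tau_*,-N]$, since $2\delta\eta(J-4)\ge1$. Hence there is $t_*\in[-\tau_*,-N]$ with

$$\int_{|x|\le2N}|U(x,t_*)|^2dx\le CN^3e^{-16\sigma N}.$$

*Step 3: forward again.* For $|y|\le N$ it follows that

$$m_\sigma(y,t_*)\le CN^3e^{-16\sigma N}+2\sigma^{-1}e^{-\sigma N}\le Ce^{-\sigma N}.$$

Since $|b|^2\sigma^2\tau_*=\sigma N/4$, Eq. (5) yields $|U(y,t)|^3\le Ce^{-3\sigma N/4}$ for $t_*\le t\le0$. For large $K$ this gives the claim with $\theta=\sigma/5\le\delta/8$. ∎

## IV. Analyticity inside a Hole

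Bounded solutions of (1) are analytic in a strip of fixed width [15]. Inside a hole the equation is almost linear, and the domain of analyticity is much wider. As in [16], we let the complex domain grow with time.

**Lemma 3.** *Let $0<\theta\le\delta/8$ and $\lambda=\sqrt{\theta/8}$. There is $K'\ge1$, depending only on $\theta$ and $c_1$, with the following property. Assume (H), $k\ge K'\kappa$, $1/k\le d\le\kappa T$, and*

$$|A|\le Me^{1-\theta kd}\qquad\text{for }|x-x_0|\le d,\quad -d/k\le t\le0 . \tag{11}$$

*Then $A(\cdot,0)$ extends holomorphically to the disc $|z-x_0|<\lambda d/4$, and $|A|\le CM$ there.*

For $d=1/k$ condition (11) holds automatically.

*Proof.* We pass to (3), put $N=kd\ge1$, and shift the time interval to $[0,N]$. We may assume $\varepsilon\le\theta/8$. Let $w(x)=\max(N/2-|x|,0)$ and consider the rhombi

$$\Omega_t=\{x+iy:\ |y|<\lambda t\,w(x)/N\},\qquad 0<t\le N.$$

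Write $G_a(z,s)=e^{as}G(z,s)$ and $W^*(z)=\overline{W(\bar z)}$. For $|x|<N/2$, Duhamel's formula reads $U=F+\mathcal N(U)$, where

$$F(z,t)=\int G_a(z-\xi,t)U(\xi,0)\,d\xi-\gamma\int_0^t\!\!\int_{|\xi|>N/2}G_a(z-\xi,t-s)\,(|U|^2U)(\xi,s)\,d\xi\,ds,$$

$$\mathcal N(W)(z,t)=-\gamma\int_0^t\!\!\int_{-N/2}^{N/2}G_a(z-\xi,t-s)\,(W^2W^*)(\xi,s)\,d\xi\,ds .$$

We solve $W=F+\mathcal N(W)$ in the space of bounded continuous functions of $(z,t)$, $z\in\Omega_t$, which are holomorphic in $z$. The norm is the supremum norm.

A point of $\Omega_t$ has the form $z=x+i\omega tw(x)/N$ with $|\omega|<\lambda$. By Cauchy's theorem, the inner integral in $\mathcal N$ may be taken along the path $\zeta=\xi+i\omega sw(\xi)/N$. This path lies in $\Omega_s$ apart from its end points, and $|d\zeta|\le2\,d\xi$. The integrals in $F$ already have this form, since there $s=0$ or $w(\xi)=0$.

On these paths $|\mathrm{Im}(z-\zeta)|\le\lambda(|x-\xi|+t-s)$. Since $\lambda^2\le\delta$ and $\lambda^2+a\le\theta/4$, Eq. (4) gives

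$$|G_a(z-\zeta,t-s)|\le e^{\theta N/4}\,(t-s)^{-1/2}e^{-\delta(x-\xi)^2/(t-s)} . \tag{12}$$

The inner integrals are thus entire in $z$ and bounded on $\Omega_t$ uniformly in $s<t$. By dominated convergence, $F$ and $\mathcal N(W)$ belong to our space.

The Gaussian factor in (12) has integral $C$. Its part with $|\xi|>N$ contributes at most $Ce^{-\delta N/8}\le Ce^{-\theta N}$. Together with (11), this gives

$$|F|\le C(1+\varepsilon N)e^{-3\theta N/4}\le r:=Ce^{-\theta N/2},$$

where we take the last constant to be at least $e$. On the ball of radius $2r$, the Lipschitz constant of $\mathcal N$ is at most

$$C\varepsilon Ne^{\theta N/4}r^2\le C\varepsilon/\theta .$$

This is below $1/2$ for large $K'$. Since $\mathcal N(0)=0$, there is a fixed point with $|W|\le2r\le C$.

The same contraction estimate with $\omega=0$ shows that $W=U$ for real $|x|<N/2$. Finally, $\Omega_N$ contains the disc $|z|<\lambda N/4$. ∎

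## V. The Maximal Phase Gradient

We first prove a local statement, which does not require periodicity. Jensen's formula is used as in the work of Donnelly and Fefferman on nodal sets [17], on discs whose size is adapted to the holes.

**Theorem 2.** *Assume (H), and let $I$ be a closed interval of length $R$ with $1/\kappa\le R\le\kappa T$. If $\max_I|A(\cdot,0)|\ge Me^{-\kappa R}$, then*

$$\int_I|\psi_x(x,0)|\,dx\le C\kappa R .$$

*Proof.* Take $\theta=\theta(1)$ from Lemma 2, the corresponding $\lambda$ and $K'$ from Lemma 3, and $k=\kappa\max(K(1),K')$. For $x\in I$ let $d=d(x)$ be the smallest number $d\ge1/\kappa$ such that

$$\max_{|y-x|\le d}|A(y,0)|\ge Me^{-kd}. \tag{13}$$

The value $d=R$ satisfies (13), so $d(x)\le R$.

*Analyticity.* If $d>1/\kappa$, equality holds in (13) by continuity. Lemma 2 with $\eta=1$, followed by Lemma 3, then extends $A(\cdot,0)$ to the disc of radius $\lambda d/4$ around $x$. If $d=1/\kappa$, we use Lemma 3 with the length $1/k$ and obtain the radius $\lambda/(4k)$.

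In both cases $A(\cdot,0)$ is holomorphic and bounded by $CM$ for $|z-x|<6r$, where

$$r=\eta d,\qquad \eta=\frac{\lambda\kappa}{24k}.$$

The number $\eta$ depends only on $c_1$.

*A lower bound.* With this $\eta$, put $k_2=\max\big(K(\eta)\kappa,\ 2k/\theta(\eta)\big)\le C\kappa$. Suppose that $|A(y,0)|\le Me^{-k_2d}$ for all $|y-x|\le r$. Lemma 2 would give $|A(y,0)|\le Me^{-2kd}$ for $|y-x|\le d$, contradicting (13). Hence there is a real $x'$ with $|x'-x|\le r$ and $|A(x',0)|\ge Me^{-k_2d}$.

*Counting.* The holomorphic function $\frac12(e^{-i\alpha}A+e^{i\alpha}A^*)$ equals $\rho\cos(\psi-\alpha)$ on the real axis. Let $n(\alpha)$ be the number of its zeros in $|z-x'|\le2r$. Jensen's formula on the circle $|z-x'|=4r$ gives

$$n(\alpha)\ln2\le C+k_2d-\ln|\cos(\psi(x')-\alpha)| .$$

The total variation of a function is the integral of its number of level crossings. We apply this to $\psi$ between consecutive zeros of $A$. Since $\ln|\cos|$ is integrable and $\kappa d\ge1$, we find

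$$\int_{x-r}^{x+r}|\psi_x|\le\int_0^\pi n(\alpha)\,d\alpha\le C(1+k_2d)\le C\kappa r . \tag{14}$$

The intervals $(x-r,x+r)$, $x\in I$, cover $I$ and lie in an interval of length $3R$. In a minimal finite subcover no point belongs to more than two of them, so their total length is at most $6R$. Summing (14) proves the theorem. ∎

It remains to verify (H). Bounds on $|A|$ which are uniform in $L$ are known [10]. We include a short derivation to obtain the dependence on $c_3$.

**Lemma 4.** *Every solution of (1) on $t\ge0$ satisfies $|A|\le M:=C|g|^{1/2}$ for $t\ge2$.*

*Proof.* Let $m=\int e^{-|x-y|}|A|^2dx$. We repeat the computation leading to (5), now keeping the quartic term. The Cauchy-Schwarz inequality gives $m_t\le(|b|^2/2+2)m-m^2$, and hence $m\le|b|^2/2+2+1/t$.

For $t\ge1$ and $0<s\le1$, Duhamel's formula and (4) then yield

$$\rho_{\max}(t+s)\le Cs^{-1/4}+C|g|\int_0^s(s-u)^{-1/2}\rho_{\max}(t+u)\,du .$$

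Thus $X=\sup_{0<s\le s_0}s^{1/4}\rho_{\max}(t+s)$ obeys $X\le C+C|g|s_0^{1/2}X$. Taking $s_0$ to be a small multiple of $|g|^{-2}$ gives $X\le C$. Therefore $\rho_{\max}(t+s_0)\le C|g|^{1/2}$ for all $t\ge1$. ∎

*Proof of Theorem 1.* Take $M$ from Lemma 4 and put $\kappa_0=(1+|g|M^2)^{1/2}\le C|g|$. Given $t\ge4$, let

$$T=t/2,\qquad \Lambda=\ln\frac M{\rho_{\max}(t)},\qquad \kappa=\kappa_0+\frac LT+\Big(\frac{2\Lambda}T\Big)^{1/2}.$$

Then (H) holds with the time origin moved to $t$. Let $R$ be the largest multiple of $L$ not exceeding $\kappa T$. We have $R\ge\kappa T/2$, and so $\kappa R\ge\max(1,\Lambda)$. Theorem 2 applies to $I=[0,R]$ and gives $\mu(t)\le C\kappa$. Since $(\ln_+M)^{1/2}\le C|g|$, this is (2).

For $t\ge\max(4,L)$, the first two terms in (2) contribute at most $\nu_*/2$. If $\rho_{\max}(t)\ge e^{-t}$, the third contributes at most $\nu_*/4$, which proves (i). If $|\nu|>\nu_*$, the third must contribute at least $|\nu|/2$, which proves (ii).

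An entire solution satisfies $|A|\le M$ at all times by Lemma 4, so (H) holds with $\kappa=\kappa_0$ and every $T$. If $A(\cdot,t)\not\equiv0$, the hypotheses of Theorem 2 hold on $[-R,R]$ for all large $R$. This gives (iii), after enlarging $C_0$ if necessary. ∎

## VI. Concluding Remarks

We have proved that the conserved phase gradient of any solution which does not die out has an upper limit independent of the system size. The result holds on both sides of the Benjamin-Feir line and makes no use of a phase equation. It also bounds the average of $|\psi_x|$ in defect turbulence, where $\psi_x$ itself is unbounded.

Plane waves $\rho(t)e^{i(\nu x+\phi(t))}$ show that Theorem 1 has the right form. For $|\nu|<1$, those with $\rho^2=1-\nu^2$ lie on the attractor. The largest winding number on the attractor is therefore of exact order $L$ for large $L$. For $|\nu|>1$ plane waves never develop a defect, and they decay like $e^{-(\nu^2-1)t}$. The alternative in (ii) is thus unavoidable, and the rate $\nu^2$ is optimal up to a constant.

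For $c_1>0$, the bound on $\mu$ must also grow with $c_3$. With $A=e^{ic_3t}W(X,s)$, $X=\sqrt{c_3}\,x$ and $s=c_3t$, Eq. (1) becomes

$$W_s=bW_{XX}+(c_3^{-1}-i)(1-|W|^2)W .$$

At $c_3^{-1}=0$, the growth rates of the wave number $p$ about $W=1$ are $-p^2\pm[c_1p^2(2-c_1p^2)]^{1/2}$. Take $p^2=c_1/|b|^2$ and consider even functions of period $2\pi/p$. There is then exactly one unstable mode, and it modulates the phase. Its strong unstable manifold consists of entire solutions and depends continuously on $c_3^{-1}$. For large $c_3$ it therefore contains states with $\mu\ge\sqrt{c_3}/C$. The optimal power of $c_3$ in (iii) lies between $1/2$ and $1$.

Our constant $C_0$ is computable, but it is far larger than the values of $\nu_M$ measured in [2,3]. The theorem does not locate the line on which $\nu_M$ is observed to vanish, and it does not decide whether phase turbulence persists in infinite systems.

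## References

[1] B. I. Shraiman, A. Pumir, W. van Saarloos, P. C. Hohenberg, H. Chaté and M. Holen, Physica D **57**, 241 (1992).

[2] A. Torcini, H. Frauenkron and P. Grassberger, Phys. Rev. E **55**, 5073 (1997); see also A. Torcini, Phys. Rev. Lett. **77**, 1047 (1996).

[3] R. Montagne, E. Hernández-García and M. San Miguel, Phys. Rev. Lett. **77**, 267 (1996).

[4] L. Brusch, A. Torcini, M. van Hecke, M. G. Zimmermann and M. Bär, Physica D **160**, 127 (2001).

[5] L. Brusch, A. Torcini and M. Bär, Physica D **174**, 152 (2003).

[6] G. van Baalen, Commun. Math. Phys. **247**, 613 (2004).

[7] I. Kukavica, Indiana Univ. Math. J. **41**, 825 (1992).

[8] I. Kukavica, Comm. Partial Differential Equations **24**, 545 (1999).

[9] M. Ignatova and I. Kukavica, Adv. Differential Equations **15**, 953 (2010).

[10] P. Collet, Nonlinearity **7**, 1175 (1994); A. Mielke and G. Schneider, Nonlinearity **8**, 743 (1995).

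[11] C.-C. Poon, Comm. Partial Differential Equations **21**, 521 (1996).

[12] L. Escauriaza, F. J. Fernández and S. Vessella, Appl. Anal. **85**, 205 (2006).

[13] L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, J. Eur. Math. Soc. **10**, 883 (2008).

[14] F. Dou, Z. Liao and X. Zhu, arXiv:2211.15887.

[15] P. Takáč, P. Bollerman, A. Doelman, A. van Harten and E. S. Titi, SIAM J. Math. Anal. **27**, 424 (1996).

[16] Z. Grujić and I. Kukavica, J. Funct. Anal. **152**, 447 (1998).

[17] H. Donnelly and C. Fefferman, Invent. Math. **93**, 161 (1988).
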